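\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{microtype}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=green]{hyperref}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Uniqueness of positive solutions to the polyharmonic Brezis--Nirenberg problem in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Dirichlet problem for $(-\Delta)^{k}u=\lambda u+u^{p}$ in a ball has at most one positive solution, and that this solution is nondegenerate. The result holds for every order $k$, every $\lambda\geq 0$ and every subcritical or critical exponent $p>1$. To our knowledge, uniqueness was previously established only for $k=1$ or $\lambda=0$. As an application, we show that extremal functions of the associated Sobolev inequalities are unique up to a constant factor.
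\end{abstract}

\maketitle

\section{Introduction}
For integers $d\geq 2$ and $k\geq 1$, the \emph{polyharmonic Brezis--Nirenberg problem} on the open unit ball $\BB^{d}\subset\RR^{d}$ asks for a function $u\in C^{2k}(\overline{\BB^{d}})$ with
\begin{equation}
\label{BN}
\begin{cases}
(-\Delta)^{k}u=\lambda u+u^{p}\,,\quad u>0 &\text{in }\BB^{d}\,,\\
\pd^{\alpha}u=0\quad\text{for }|\alpha|\leq k-1 &\text{on }\pd\BB^{d}\,.
\end{cases}
\end{equation}
We assume throughout that $\lambda\geq 0$ and that the exponent is subcritical or critical,
\begin{equation}
\label{Exponent}
p>1\qquad\text{and}\qquad (d-2k)\,p\leq d+2k\,.
\end{equation}
The \emph{Green operator} $G:L^{2}(\BB^{d})\to H^{k}_{0}(\BB^{d})$ is the inverse of $(-\Delta)^{k}$ under the boundary conditions in \eqref{BN}. Its kernel is strictly positive by a formula of T. Boggio \cite{Boggio}. Hence the first Dirichlet eigenvalue $\lambda_{1}$ is simple with a positive radial eigenfunction, and \eqref{BN} can be solvable only for $\lambda<\lambda_{1}$. All solutions are radial by the following result of E. Berchio, F. Gazzola and T. Weth \cite[Theorem 1]{BGW}.
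\begin{lemma}
\label{Symmetry}
Let $F:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing. Then every nontrivial nonnegative weak solution $u\in H^{k}_{0}(\BB^{d})\cap L^{\infty}(\BB^{d})$ of $(-\Delta)^{k}u=F(u)$ is radially symmetric.
\end{lemma}
It remains to decide how many solutions there are. For $k=1$, the problem goes back to H. Brezis and L. Nirenberg \cite{BrezisNirenberg}, and uniqueness was proved in the early 1990s by M. K. Kwong and Y. Li \cite{KwongLi}, L. Zhang \cite{Zhang}, P. N. Srikanth \cite{Srikanth} and Adimurthi and S. L. Yadava \cite{AdimurthiYadava}. For $k\geq 2$, the critical problem was taken up by P. Pucci and J. Serrin \cite{PucciSerrin} and by D. E. Edmunds, D. Fortunato and E. Jannelli \cite{EFJ}. H.-Ch. Grunau \cite{Grunau95}, \cite{Grunau96} showed that it has a solution for every $\lambda\in(0,\lambda_{1})$ if $d\geq 4k$, and none for small $\lambda$ if $2k<d<4k$. We refer to \cite[Chapter 7]{GGS} for an account of this theory. More recently, F. Robert \cite{Robert} and L. Carletti and B. Premoselli \cite{CarlettiPremoselli} obtained nonexistence and compactness results for sign-changing solutions of bounded energy, and T. K\"onig \cite{Koenig} classified the singular solutions of the critical equation with $\lambda=0$ on the punctured space. The closest results on uniqueness in the ball are those of R. Dalmasso \cite{Dalmasso95}, \cite{Dalmasso99}, who settled the case $\lambda=0$, see also \cite{FGW}. His argument rescales one solution so that it agrees with another one at the origin, and the linear term destroys this scaling. For $k\geq 2$ and $\lambda>0$, we know of no general uniqueness theorem, even for the bilaplacian and for solutions of least energy. Two features of the second-order problem are lost here. A radial solution of the equation depends on $k$ shooting parameters instead of one, and Sturm's comparison theorem is no longer available.
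\par\medskip
Theorems \ref{THMunique} and \ref{THMnondeg} below settle uniqueness and nondegeneracy for all orders. Theorem \ref{THMextremal} applies them to extremal functions.

\subsection{Uniqueness and nondegeneracy}
Our starting point is the description of radial Sobolev spaces by M. Ostermann \cite{Ostermann}. He writes a radial function as $f(|x|^{2})$ and differentiates with respect to $s=|x|^{2}$. In this variable, the homogeneous $H^{k}$-norm is equivalent to a single weighted norm of $f^{(k)}$, and a factor $x_{i}$ in front of the profile amounts to raising the dimension by two. The Euler--Lagrange operator of this weighted norm is, up to a constant, the polyharmonic operator itself,
\begin{equation}
\label{Factorization}
\Delta^{k}=4^{k}\,s^{-\nu}\,\pd_{s}^{k}\,s^{\nu+k}\,\pd_{s}^{k}\,,\qquad \nu:=\frac{d}{2}-1\,.
\end{equation}
So on radial functions, $G$ is the product of two Hardy operators. We use this structure to prove the following results.
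\begin{theorem}
\label{THMunique}
Let $d\geq 2$, $k\geq 1$ be integers and let $p$ satisfy \eqref{Exponent}. Then, for every $\lambda\geq 0$, problem \eqref{BN} has at most one solution. The values $\lambda\geq 0$ for which a solution exists form a nonempty interval with right endpoint $\lambda_{1}$.
\end{theorem}
For real-valued $v\in H^{k}_{0}(\BB^{d})$, we write
\begin{equation*}
Q_{\lambda}(v)=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\|\pd^{\alpha}v\|_{L^{2}(\BB^{d})}^{2}-\lambda\|v\|_{L^{2}(\BB^{d})}^{2}
\end{equation*}
for the quadratic form of $(-\Delta)^{k}-\lambda$.
\begin{theorem}
\label{THMnondeg}
Under the assumptions of Theorem \ref{THMunique}, let $u$ solve \eqref{BN} for some $\lambda\geq 0$. Then the linearized operator
\begin{equation*}
(-\Delta)^{k}-\lambda-pu^{p-1}
\end{equation*}
with form domain $H^{k}_{0}(\BB^{d})$ has trivial kernel and exactly one negative eigenvalue, which is simple.
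\end{theorem}
\begin{remark}
In particular, \eqref{BN} has exactly one solution if $p$ is subcritical and $0\leq\lambda<\lambda_{1}$, and by \cite{Grunau95} also if $p$ is critical, $d\geq 4k$ and $0<\lambda<\lambda_{1}$. The upper bound in \eqref{Exponent} cannot be dropped, since uniqueness fails for supercritical exponents already when $k=1$, see \cite{BuddNorbury}, \cite{DolbeaultFlores}.
\end{remark}
The proof has two parts. First, a count of sign changes based on \eqref{Factorization} shows that all solutions lie on one curve, which starts at the first eigenfunction. Such counts are classical for two-term equations \cite{Elias}, and the normalization at the origin follows Dalmasso. Second, we show that the second radial eigenvalue of the linearization never vanishes. The scheme of excluding a null function $\phi$ with one sign change and then arguing by continuation is modelled on R. L. Frank and E. Lenzmann \cite{FrankLenzmann}. The order properties of $G$ that we need come from the theory of total positivity \cite{Karlin}. For $k=1$, one can conclude from Pohozaev's identity and the monotonicity of $\phi/u$, in the spirit of \cite{KwongLi}, \cite{AdimurthiYadava}. We do not know whether this quotient is monotone for general $k$. The new ingredients are Lemmas \ref{AlmostMonotone} and \ref{MeanValue}. They show that it is monotone up to a factor $p$ where it is negative, and that this weaker property suffices.

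\subsection{Application to extremal functions of Sobolev inequalities}
For $0\leq\lambda<\lambda_{1}$, consider the best constant
\begin{equation*}
S_{\lambda,p}=\inf\Big\{ Q_{\lambda}(v)\,\|v\|_{L^{p+1}(\BB^{d})}^{-2} \Bigm| v\in H^{k}_{0}(\BB^{d})\setminus\{0\} \Big\}\,.
\end{equation*}
By compactness, it is attained whenever $p$ is subcritical. For $k=2$ and $\lambda=0$, uniqueness of the minimizer is due to A. Ferrero, F. Gazzola and T. Weth \cite{FGW}. The general case reads as follows.
\begin{theorem}
\label{THMextremal}
Under the assumptions of Theorem \ref{THMunique}, let $0\leq\lambda<\lambda_{1}$ and suppose that $S_{\lambda,p}$ is attained. Then the minimizers are precisely the nonzero multiples of the unique solution of \eqref{BN}.
\end{theorem}

\subsection{Notation}
All functions are real-valued. For functions on $(0,1)$, we set
\begin{equation*}
\ip{g}{h}=\int_{0}^{1}g(s)h(s)s^{\nu}\dd s\,.
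\end{equation*}
We put $E(t)=t^{k-1}/(k-1)!$ for $t>0$ and $E(t)=0$ for $t\leq 0$, as well as
\begin{equation*}
\omega(s)=\frac{(1-s)^{k-1}}{(k-1)!}\,,\qquad s\in[0,1]\,.
\end{equation*}
For nonnegative functions $g,h$ on $(0,1)$, we write $g\preceq h$ if
\begin{equation*}
g(s)h(s')\geq g(s')h(s)\qquad\text{whenever }0<s\leq s'<1\,.
\end{equation*}
If $h>0$, this says that $g/h$ is nonincreasing. The relation is preserved under sums and integrals in either argument. Moreover, $g_{1}\preceq h_{1}$ and $g_{2}\preceq h_{2}$ imply $g_{1}g_{2}\preceq h_{1}h_{2}$. Finally, $g\lesssim h$ means $g\leq Ch$ with a constant $C$ that does not depend on $s$, and $g\simeq h$ means $g\lesssim h\lesssim g$.

\section{Radial profiles}
In this section, we express the Green operator in the variable $s=|x|^{2}$ and study its effect on sign changes.

\subsection{The Green operator}
For $\gamma\geq 0$ and bounded measurable $h$ on $[0,1]$, define
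\begin{equation*}
(Ih)(s)=\int_{s}^{1}E(t-s)h(t)\dd t\,,\qquad
(J_{\gamma}h)(s)=\int_{0}^{1}\omega(t)h(st)t^{\gamma}\dd t\,,\qquad
K_{\gamma}=IJ_{\gamma}\,.
\end{equation*}
We abbreviate $J=J_{\nu}$ and $K=K_{\nu}$. A change of variables gives
\begin{equation}
\label{Primitive}
s^{\gamma+k}(J_{\gamma}h)(s)=\int_{0}^{s}E(s-t)h(t)t^{\gamma}\dd t\,.
\end{equation}
Consequently,
\begin{equation}
\label{Kernel}
(K_{\gamma}h)(s)=\int_{0}^{1}\KK_{\gamma}(s,t)h(t)t^{\gamma}\dd t\,,\qquad
\KK_{\gamma}(s,t)=\int_{0}^{1}E(r-s)E(r-t)r^{-\gamma-k}\dd r\,,
\end{equation}
where the kernel is symmetric and strictly positive on $(0,1)^{2}$. We write $\KK=\KK_{\nu}$.
\par\medskip
Clearly $|Kh|\lesssim(1-s)^{k}$. If $h$ is continuous, then $Kh\in C^{k}([0,1])$ with $(-1)^{k}(Kh)^{(k)}=Jh$, and
\begin{equation}
\label{BoundaryLimit}
\lim_{s\to 1}\frac{k!\,(Kh)(s)}{(1-s)^{k}}=(Jh)(1)=\ip{\omega}{h}\,.
\end{equation}
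In particular, $K$ is compact on $C([0,1])$. If $h$ is continuous and $Jh>0$ on $[0,1]$, then
\begin{equation}
\label{TwoSided}
Kh\simeq(1-s)^{k}\qquad\text{and}\qquad -(Kh)'\simeq\omega\,.
\end{equation}
This applies to every continuous $h\geq 0$ with $h(0)>0$.
\begin{lemma}
\label{Green}
Let $P$ be a homogeneous harmonic polynomial of degree $\ell\geq 0$ on $\RR^{d}$ and let $h\in C([0,1])$. Then
\begin{equation*}
G\big(P\,h(|\,.\,|^{2})\big)=4^{-k}P\,(K_{\nu+\ell}h)(|\,.\,|^{2})\,.
\end{equation*}
\end{lemma}
\begin{proof}
Put $\gamma=\nu+\ell$. We have $\Delta(|x|^{2j}P)=4j(j+\gamma)|x|^{2j-2}P$ for $j\geq 0$. Comparing the action of both sides on monomials, we get for every polynomial $f$
\begin{equation*}
\Delta^{k}\big(P\,f(|\,.\,|^{2})\big)=4^{k}P\,\big(s^{-\gamma}\pd_{s}^{k}s^{\gamma+k}\pd_{s}^{k}f\big)(|\,.\,|^{2})\,,
\end{equation*}
which includes \eqref{Factorization}. If $h$ is a polynomial, then $f=K_{\gamma}h$ is a polynomial divisible by $(1-s)^{k}$, and \eqref{Primitive} shows $(-1)^{k}s^{-\gamma}\pd_{s}^{k}s^{\gamma+k}\pd_{s}^{k}f=h$. This proves the claim for polynomials. The general case follows by uniform approximation.
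\end{proof}
Up to a constant factor, the map $h\mapsto P\,h(|\,.\,|^{2})$ is an isometry of $L^{2}((0,1),s^{\nu+\ell}\dd s)$ into $L^{2}(\BB^{d})$. Thus \eqref{Kernel} defines a compact, self-adjoint and positive definite operator $K_{\nu+\ell}$ on this weighted space. The largest eigenvalue of $K$ is $1/\mu_{1}$, where $\mu_{1}=4^{-k}\lambda_{1}$.
\par\medskip
By Lemmas \ref{Symmetry} and \ref{Green} and elliptic regularity, the substitution
\begin{equation}
\label{Substitution}
u(x)=4^{\frac{k}{p-1}}f(|x|^{2})\,,\qquad\lambda=4^{k}\mu
\end{equation}
identifies the solutions of \eqref{BN} with the solutions $f\in C([0,1])$ of
\begin{equation}
\label{Profile}
f=K(\mu f+f^{p})\,,\qquad f>0\text{ on }[0,1)\,.
\end{equation}
By \eqref{TwoSided}, each such $f$ is strictly decreasing and satisfies $f\simeq(1-s)^{k}$. The next lemma describes how $K$ commutes with dilations and with differentiation.
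\begin{lemma}
\label{Commutation}
Let $h\in C^{1}([0,1])$ and $f=Kh$. Then
\begin{align}
sf'&=K(sh'+kh)-\ip{\omega}{h}\,\omega\,,\label{Dilation}\\
-f'&=K_{\nu+1}(-h')+\ip{\omega}{h}\,\omega\,.\label{Shift}
\end{align}
\end{lemma}
\begin{proof}
Let $g=Jh$, so that $f=Ig$ and $g(1)=\ip{\omega}{h}$. Differentiation under the integral gives $sg'=J(sh')$ and $g'=J_{\nu+1}h'$. It therefore suffices to show
\begin{equation*}
sf'=I(sg'+kg)-g(1)\omega\qquad\text{and}\qquad -f'=I(-g')+g(1)\omega\,.
\end{equation*}
In each identity, both sides have the same $k$-th derivative, and their derivatives of orders $0,\ldots,k-1$ agree at $s=1$.
\end{proof}

\subsection{Sign changes}
The following is the case of $2\times 2$ minors in the theory of totally positive kernels \cite{Karlin}.
\begin{lemma}
\label{Order}
For $0<s\leq s'<1$, we have $\KK(s,\,.\,)\preceq\KK(s',\,.\,)$ and $\KK(s,\,.\,)\preceq\omega$. For bounded measurable $g,h\geq 0$, we have $Kg\preceq\omega$, and $g\preceq h$ implies $Kg\preceq Kh$.
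\end{lemma}
\begin{proof}
For $r\leq r'$ and $s\leq s'$, the identity $(r-s)(r'-s')-(r-s')(r'-s)=(r'-r)(s'-s)$ shows
\begin{equation*}
M(r,r';s,s'):=E(r-s)E(r'-s')-E(r-s')E(r'-s)\geq 0\,.
\end{equation*}
For $t\leq t'$, we infer from \eqref{Kernel}
\begin{equation*}
\KK(s,t)\KK(s',t')-\KK(s,t')\KK(s',t)=\iint_{0<r<r'<1}\frac{M(r,r';s,s')M(r,r';t,t')}{(rr')^{\nu+k}}\dd r\dd r'\geq 0\,.
\end{equation*}
This is the first claim. The second one follows since $k!\,(1-s')^{-k}\KK(s',t)\to\omega(t)$ as $s'\to 1$. By symmetry $\KK(\,.\,,t)\preceq\omega$, and integration against $g$ gives $Kg\preceq\omega$. Finally, $Kg(s)Kh(s')-Kg(s')Kh(s)$ is the integral over $t<t'$ of the product of the minor above with $\big(g(t)h(t')-g(t')h(t)\big)(tt')^{\nu}$.
\end{proof}
We use the order mainly through an elementary inequality.
\begin{lemma}
\label{OneChange}
Let $g,h,\xi$ be bounded and measurable on $(0,1)$ with $g,h>0$ and $g\preceq h$. Suppose that $\xi\geq 0$ on $(0,a)$ and $\xi\leq 0$ on $(a,1)$ for some $a\in(0,1)$. Then
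\begin{equation*}
\ip{g}{\xi}\geq\frac{g(a)}{h(a)}\ip{h}{\xi}\,.
\end{equation*}
The inequality is strict if $\xi<0$ on $(a,1)$ and $g(s)/h(s)\to 0$ as $s\to 1$.
\end{lemma}
\begin{proof}
The function $\big(g-\frac{g(a)}{h(a)}h\big)\xi$ is nonnegative. Under the additional assumptions, it is positive near $s=1$.
\end{proof}
Let $V\in C([0,1])$ be positive on $[0,1)$. The operator $h\mapsto K(Vh)$ is compact, self-adjoint and positive definite on $L^{2}((0,1),Vs^{\nu}\dd s)$, and it is unitarily equivalent to $V^{1/2}KV^{1/2}$. We denote its eigenvalues by
\begin{equation*}
\kappa_{1}(V)>\kappa_{2}(V)\geq\kappa_{3}(V)\geq\ldots>0\,.
\end{equation*}
They depend continuously on $V\in C([0,1])$. By elliptic regularity in $\BB^{d}$, the eigenfunctions are continuous on $[0,1]$. Since the kernel is positive, $\kappa_{1}(V)$ is simple and has an eigenfunction $\phi_{1}\simeq(1-s)^{k}$.
\begin{lemma}
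\label{SecondEigenfunction}
There is an eigenfunction $\phi$ for $\kappa_{2}(V)$ such that $\phi/\phi_{1}$ is nonincreasing on $(0,1)$. For this function, there is $s_{0}\in(0,1)$ with $\phi\geq 0$ on $[0,s_{0}]$ and $\phi<0$ on $(s_{0},1)$, and we have $\ip{\omega}{V\phi}<0$.
\end{lemma}
\begin{proof}
Write $Ah=K(Vh)$ and $\kappa_{j}=\kappa_{j}(V)$. The functions $\phi_{1}\mathbf{1}_{(0,a)}$ with $0<a<1$ span a dense subspace. So one of them, say $h$, has a nonzero projection $\phi$ onto the eigenspace of $\kappa_{2}$. Let $c\phi_{1}$ be its projection onto the first eigenspace. From $h\preceq\phi_{1}$ and Lemma \ref{Order}, we get $A^{j}h\preceq\phi_{1}$ for all $j$. Hence the quotient of $\kappa_{2}^{-j}(A^{j}h-c\kappa_{1}^{j}\phi_{1})$ by $\phi_{1}$ is nonincreasing. These functions converge to $\phi$ in the weighted $L^{2}$-space, so $\phi/\phi_{1}$ is nonincreasing as well.
\par\medskip
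Since $\ip{\phi_{1}}{V\phi}=0$, the function $\phi$ takes both signs, which gives $s_{0}$. Moreover, $\phi_{1}\preceq\omega$ by Lemma \ref{Order} and $\phi_{1}/\omega\to 0$ as $s\to 1$. The strict form of Lemma \ref{OneChange} with $\xi=V\phi$ yields $\ip{\omega}{V\phi}<0$.
\end{proof}
The last lemma of this section reduces the $k$ shooting parameters to one.
\begin{lemma}
\label{Rolle}
Let $V\in C([0,1])$ be positive on $[0,1)$ and let $c\in\RR$. If $\zeta\in C([0,1])$ satisfies
\begin{equation*}
\zeta=K(V\zeta)+c\,\omega\qquad\text{and}\qquad\zeta(0)=0\,,
\end{equation*}
then $\zeta=0$ and $c=0$.
\end{lemma}
\begin{proof}
We have $\zeta\in C^{k}([0,1])$ with $\zeta^{(j)}(1)=0$ for $j\leq k-2$ and $(-1)^{k}\zeta^{(k)}=J(V\zeta)$. By \eqref{Primitive}, the function $z=(-1)^{k}s^{\nu+k}\zeta^{(k)}$ belongs to $C^{k}([0,1])$ and satisfies
\begin{equation}
\label{Chain}
z(0)=\ldots=z^{(k-1)}(0)=0\,,\qquad z^{(k)}=s^{\nu}V\zeta\,.
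\end{equation}
Assume $\zeta\neq 0$. On $(0,1]$, the function $\zeta$ solves a regular linear differential equation of order $2k$, so its zeros cannot accumulate there. If they accumulated at $0$, then $\zeta^{(j)}(0)=0$ for $j<k$ by Rolle's theorem. Taylor's formula would give $|\zeta(s)|\lesssim s^{k}\max_{[0,s]}|\zeta|$, and $\zeta$ would vanish near $0$, which we have just excluded. Thus $\zeta$ has finitely many zeros.
\par\medskip
For $m\geq 1$ and $\varepsilon=\pm 1$, we say that a function $g$ has an \emph{alternation} $(m,\varepsilon)$ if there are points $0<t_{1}<\ldots<t_{m}<1$ with $(-1)^{i-1}\varepsilon g(t_{i})>0$. For $g\in C^{1}([0,1])$ with such an alternation, the mean value theorem shows that $g'$ has an alternation
\begin{itemize}
\item $(m-1,-\varepsilon)$ if $m\geq 2$,
\item $(m,-\varepsilon)$ if $g(1)=0$,
\item $(m,\varepsilon)$ if $g(0)=0$,
\item $(m+1,\varepsilon)$ if $g(0)=g(1)=0$.
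\end{itemize}
Let $m$ be the maximal length of an alternation of $\zeta$. We may assume that $\zeta$ has an alternation $(m,1)$. If $k\geq 2$, then $\zeta^{(j)}$ has an alternation $(m+1,(-1)^{j-1})$ for $1\leq j\leq k-1$, and so $\zeta^{(k)}$ has an alternation $(m,(-1)^{k-1})$. The latter also holds for $k=1$, because $\zeta(0)=0$. Hence $z$ has an alternation $(m,-1)$. By \eqref{Chain}, the same is true for $z',\ldots,z^{(k)}$ and thus for $\zeta$.
\par\medskip
We have found alternations $(m,1)$ and $(m,-1)$ of $\zeta$. Their first points are distinct. Placing the smaller of the two in front of the other alternation produces one of length $m+1$, a contradiction. So $\zeta=0$, and $c=0$ follows from the equation.
\end{proof}

\section{Inequalities for the second eigenfunction}
Throughout this section, $f$ is a solution of \eqref{Profile} with $\mu\geq 0$, and we set
\begin{equation*}
N=\mu f+f^{p}\,,\qquad V=\mu+pf^{p-1}\,,\qquad w=\ip{\omega}{N}>0\,.
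\end{equation*}
Our goal is the following statement.
\begin{lemma}
\label{NoCrossing}
If $p$ satisfies \eqref{Exponent}, then $\kappa_{2}(V)\neq 1$.
\end{lemma}
We argue by contradiction and assume for the rest of this section that $\kappa_{2}(V)=1$. Let $\phi_{1}$, $\phi$ and $s_{0}$ be as in Lemma \ref{SecondEigenfunction}, so that
\begin{equation*}
f=KN\,,\qquad\phi=K(V\phi)\,,\qquad\theta:=\frac{\ip{\omega}{V\phi}}{w}<0\,.
\end{equation*}
By \eqref{BoundaryLimit}, the quotient $b=-\phi/f$ extends continuously to $[0,1]$ with $b(1)=|\theta|$. We have $b\leq 0$ on $[0,s_{0}]$ and $b>0$ on $(s_{0},1]$. If $\mu>0$, then the function
\begin{equation*}
q=\frac{\mu+pf^{p-1}}{\mu+f^{p-1}}
\end{equation*}
is continuous and strictly decreasing on $[0,1]$, and $1\leq q<p$. The next estimate is our substitute for Sturm's theorem.
\begin{lemma}
\label{AlmostMonotone}
Let $\mu>0$. Then $q(s)b(s)\leq p\,b(s')$ whenever $0\leq s\leq s'\leq 1$ and $s'>s_{0}$.
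\end{lemma}
\begin{proof}
For bounded measurable $h$, define
\begin{equation*}
(Th)(s)=\frac{K(Nh)(s)}{f(s)}\quad\text{for }s<1\,,\qquad (Th)(1)=\frac{\ip{\omega}{Nh}}{w}\,.
\end{equation*}
The operator $T$ preserves nonnegativity and constants. With $\sigma=qb$, we have $N\sigma=-V\phi$ and therefore $T\sigma=b$ on $[0,1]$. Since $\sigma\leq 0$ on $[0,s_{0}]$, it suffices to show
\begin{equation*}
R:=\sup\Big\{\frac{\sigma(s)}{b(s')}\Bigm| s_{0}<s\leq s'\leq 1\Big\}\leq p\,.
\end{equation*}
Assume $R>p$. We first check that the supremum is attained. The function $e=\phi_{1}/f$ is continuous and positive near $s_{0}$, and $b/e$ is nondecreasing. Hence $\sigma(s)/b(s')\leq q(s)e(s)/e(s')$, which is less than $p$ if $s'$ is close to $s_{0}$. For $s'$ bounded away from $s_{0}$, the quotient is continuous up to $s=s_{0}$, where it vanishes. So there are $s_{0}<s_{1}\leq s_{2}\leq 1$ with
\begin{equation*}
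\sigma(s_{1})=R\,\delta\,,\qquad\delta:=b(s_{2})>0\,,
\end{equation*}
and $s_{1}<s_{2}$ because $q<p<R$.
\par\medskip
By the definition of $R$, we have $\sigma\geq b\geq\sigma(s_{1})/R=\delta$ on $[s_{1},1]$. As $\sigma(s_{0})=0$ and $\sigma(s_{1})>\delta$, there is a largest $a\in(s_{0},s_{1})$ with $\sigma(a)=\delta$. Using the definition of $R$ once more, we obtain
\begin{equation*}
\sigma\geq\delta\ \text{ on }[a,1]\,,\qquad
\sigma\leq R\,b(a)=\frac{R\,\delta}{q(a)}=:M\ \text{ on }[0,a]\,.
\end{equation*}
Note that $M>\delta$. Let $\Psi$ be the step function that equals $M$ on $[0,a]$ and $\delta$ on $(a,1]$. Then $\xi=N(\Psi-\sigma)$ is nonnegative on $(0,a)$ and nonpositive on $(a,1)$, and
\begin{equation*}
T(\Psi-\sigma)(s_{2})\geq\delta-b(s_{2})=0\,.
\end{equation*}
This means $\ip{h}{\xi}\geq 0$, where $h=\KK(s_{2},\,.\,)$ if $s_{2}<1$ and $h=\omega$ if $s_{2}=1$. In both cases, $\KK(s_{1},\,.\,)\preceq h$ by Lemma \ref{Order}. Now Lemma \ref{OneChange} gives $T(\Psi-\sigma)(s_{1})\geq 0$, and so $b(s_{1})\leq(T\Psi)(s_{1})\leq M$. Since $q$ is strictly decreasing, we arrive at
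\begin{equation*}
R\,\delta=q(s_{1})b(s_{1})\leq\frac{q(s_{1})}{q(a)}R\,\delta<R\,\delta\,,
\end{equation*}
a contradiction.
\end{proof}
We deduce that the mean of $\phi/f$ with respect to $f^{2}s^{\nu}\dd s$ exceeds its boundary value $\theta$.
\begin{lemma}
\label{MeanValue}
Let $\mu>0$. Then $\ip{f}{\phi-\theta f}>0$.
\end{lemma}
\begin{proof}
Put $\psi=\phi-\theta f$ and $H=V\phi-\theta N$. Then $\psi=KH$ and $\ip{\omega}{H}=0$. Since $b(s_{0})=0$ and $b(1)=|\theta|$, there is a largest $a\in(s_{0},1)$ with $b(a)=|\theta|/p$. We set
\begin{equation*}
m=\mu\mathbf{1}_{(a,1)}\qquad\text{and}\qquad\xi=H-m\psi\,.
\end{equation*}
By Lemma \ref{AlmostMonotone} with $s'=a$ and by the choice of $a$,
\begin{equation}
\label{Source}
\xi=N\big(|\theta|-qb\big)\geq 0\ \text{ on }(0,a)\,,\qquad
\xi=f^{p}\big(|\theta|-pb\big)<0\ \text{ on }(a,1)\,.
\end{equation}
We test $\xi$ against two functions. Define
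\begin{equation*}
\Omega_{0}=\omega\,,\quad\Omega_{j+1}=K(m\Omega_{j})\,,\qquad
Y_{0}=Kf\,,\quad Y_{j+1}=K(mY_{j})\,.
\end{equation*}
By \eqref{TwoSided}, we have $K(f^{p})\simeq f$, so there is $\varepsilon\in(0,1)$ with $K(mf)\leq\mu Kf=f-K(f^{p})\leq(1-\varepsilon)f$. As $Y_{0}\lesssim f$ and $\Omega_{1}\lesssim f$, the series $\Omega=\sum_{j}\Omega_{j}$ and $Y=\sum_{j}Y_{j}$ converge uniformly. They satisfy
\begin{equation*}
\Omega-K(m\Omega)=\omega\,,\qquad Y-K(mY)=Kf\,,\qquad\Omega\geq\omega\,,\qquad 0<Y\lesssim f
\end{equation*}
on $(0,1)$. In particular, $Y/\Omega\to 0$ as $s\to 1$. Since $\xi=H-mKH$ and $K$ is symmetric,
\begin{equation}
\label{Duality}
\ip{\Omega}{\xi}=\ip{\omega}{H}=0\,,\qquad\ip{Y}{\xi}=\ip{Kf}{H}=\ip{f}{\psi}\,.
\end{equation}
\par\medskip
We claim that $Y\preceq\Omega$ and prove this by repeated use of Lemma \ref{Order}. The function $\mu+f^{p-1}$ is decreasing and $m$ is nondecreasing, so
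\begin{equation*}
\mu+f^{p-1}\preceq m\,,\qquad 1\preceq m\,,\qquad m\preceq m\,.
\end{equation*}
First, $f=KN\preceq\Omega_{0}$. If $f\preceq\Omega_{j}$, then $N\preceq m\Omega_{j}$ and hence $f\preceq\Omega_{j+1}$. Thus $f\preceq\Omega_{j}$ for all $j$. It follows that $f\preceq m\Omega_{j}$, which gives $Y_{0}\preceq\Omega_{j+1}$ for all $j$. Next, $Y_{i}\preceq\Omega_{0}$ for all $i$, because $Y_{i}$ is the image of a nonnegative function under $K$. Finally, $Y_{i}\preceq\Omega_{j}$ implies $Y_{i+1}\preceq\Omega_{j+1}$. Altogether, $Y_{i}\preceq\Omega_{j}$ for all $i,j\geq 0$, and summation proves the claim.
\par\medskip
In view of \eqref{Source} and \eqref{Duality}, the strict form of Lemma \ref{OneChange} yields $\ip{f}{\psi}>0$.
\end{proof}
Pohozaev's identity gives the opposite inequality. This is the only step in the analysis of \eqref{Profile} that uses the upper bound on $p$.
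\begin{proof}[Proof of Lemma \ref{NoCrossing}]
Applying \eqref{Dilation} to $h=N$, we get
\begin{equation}
\label{DilationProfile}
sf'=K(sN'+kN)-w\,\omega\,,\qquad sN'=Vsf'\,.
\end{equation}
We pair this with $N$. Integration by parts gives
\begin{equation*}
\ip{sf'}{N}=-\frac{d}{2}\Big(\frac{\mu}{2}\ip{f}{f}+\frac{\ip{f^{p}}{f}}{p+1}\Big)\,,\qquad
\ip{sN'}{f}=-\frac{d}{2}\ip{N}{f}-\ip{sf'}{N}\,,
\end{equation*}
and we obtain the Pohozaev identity
\begin{equation}
\label{Pohozaev}
w^{2}=k\mu\ip{f}{f}+\beta\ip{f^{p}}{f}\,,\qquad\beta:=\frac{d}{p+1}-\frac{d-2k}{2}\,.
\end{equation}
Condition \eqref{Exponent} says that $\beta\geq 0$. Next, $\ip{N}{\phi}=\ip{N}{K(V\phi)}=\ip{f}{V\phi}$ implies $\ip{f^{p}}{\phi}=0$. Pairing \eqref{DilationProfile} with $V\phi$ therefore yields
\begin{equation}
\label{LinearPohozaev}
k\mu\ip{f}{\phi}=k\ip{N}{\phi}=w\ip{\omega}{V\phi}=\theta w^{2}\,.
\end{equation}
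For $\mu=0$, this contradicts $\theta<0$. For $\mu>0$, we combine \eqref{Pohozaev} and \eqref{LinearPohozaev} to
\begin{equation*}
k\mu\ip{f}{\phi-\theta f}=\theta\beta\ip{f^{p}}{f}\leq 0\,,
\end{equation*}
which contradicts Lemma \ref{MeanValue}.
\end{proof}

\section{The curve of solutions}
We now normalize the profiles at the origin. Let $F_{\tau}(r)=(1-\tau)r+\tau|r|^{p-1}r$. For $\tau\in[0,1]$, denote by $\Sigma_{\tau}$ the set of pairs $(y,\Lambda)\in C([0,1])\times(0,\infty)$ with
\begin{equation}
\label{Normalized}
y=\Lambda KF_{\tau}(y)\,,\qquad y(0)=1\,,\qquad y>0\text{ on }[0,1)\,.
\end{equation}
The formulas
\begin{equation}
\label{Correspondence}
f=(\tau\Lambda)^{\frac{1}{p-1}}y\,,\qquad\mu=(1-\tau)\Lambda
\end{equation}
define a bijection between the triples $(y,\Lambda,\tau)$ with $\tau\in(0,1]$, $(y,\Lambda)\in\Sigma_{\tau}$ and the solutions $(f,\mu)$ of \eqref{Profile} with $\mu\geq 0$. Its inverse is determined by $\Lambda=\mu+f(0)^{p-1}$ and $\tau=f(0)^{p-1}/\Lambda$. Pairing \eqref{Normalized} with the first eigenfunction of $K$ gives
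\begin{equation}
\label{EigenvalueBound}
(1-\tau)\Lambda\leq\mu_{1}\,,\qquad\text{with equality only for }\tau=0\,.
\end{equation}
\begin{lemma}
\label{Curve}
The set $\mathcal{T}=\{\tau\in[0,1]\mid\Sigma_{\tau}\neq\emptyset\}$ equals $[0,1)$ or $[0,1]$. For $\tau\in\mathcal{T}$, the set $\Sigma_{\tau}$ consists of a single point $(y_{\tau},\Lambda_{\tau})$, which is a $C^{1}$-function of $\tau$.
\end{lemma}
\begin{proof}
The map $\Phi(y,\Lambda,\tau)=\big(y-\Lambda KF_{\tau}(y),\,y(0)-1\big)$ is of class $C^{1}$ on $C([0,1])\times\RR^{2}$. Let $(y,\Lambda)\in\Sigma_{\tau}$ and put $V=\Lambda F_{\tau}'(y)$. The derivative of $\Phi$ with respect to $(y,\Lambda)$ is
\begin{equation*}
(\dot{y},\dot{\Lambda})\mapsto\Big(\dot{y}-K(V\dot{y})-\frac{\dot{\Lambda}}{\Lambda}\,y\,,\ \dot{y}(0)\Big)\,,
\end{equation*}
a compact perturbation of the identity. Let $(\dot{y},\dot{\Lambda})$ lie in its kernel. By \eqref{Dilation},
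\begin{equation*}
sy'=K(Vsy')+ky-w\,\omega\,,\qquad w=\Lambda\ip{\omega}{F_{\tau}(y)}>0\,.
\end{equation*}
With $c=\dot{\Lambda}/(k\Lambda)$, the function $\zeta=\dot{y}-c\,sy'$ thus satisfies $\zeta=K(V\zeta)+cw\,\omega$ and $\zeta(0)=0$. Lemma \ref{Rolle} gives $c=0$ and $\dot{y}=0$, so the derivative is invertible. By the implicit function theorem, the zero set of $\Phi$ near $(y,\Lambda,\tau)$ is a $C^{1}$-graph over $\tau$. The inequality $JF_{\tau}(y)>0$ on $[0,1]$ persists along this graph, and hence so does the positivity of $y$ by \eqref{TwoSided}.
\par\medskip
Next, we claim that the triples $(y,\Lambda,\tau)$ with $(y,\Lambda)\in\Sigma_{\tau}$ and $\tau\leq\tau_{0}<1$ form a compact set. Indeed, $\Lambda$ is bounded by \eqref{EigenvalueBound}, and $0\leq y\leq 1$ since $y$ is decreasing. So \eqref{Normalized} bounds $y$ in $C^{1}([0,1])$. Any limit is a zero of $\Phi$ with $y\geq 0$ and $\Lambda\geq 0$. As $y(0)=1$, it satisfies $\Lambda>0$ and $y>0$ on $[0,1)$.
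\par\medskip
Consequently, the number of elements of $\Sigma_{\tau}$ is finite and locally constant on $[0,1)$. It equals one for $\tau=0$, where $y$ has to be the normalized first eigenfunction of $K$ and $\Lambda=\mu_{1}$. This proves the lemma for $\tau<1$. Finally, any point of $\Sigma_{1}$ lies on a local $C^{1}$-graph, which must coincide with $(y_{\tau},\Lambda_{\tau})$ for $\tau<1$. Hence there is at most one such point, and the curve extends to it as a $C^{1}$-function.
\end{proof}
This allows us to transport the Morse index from the linear problem to every solution.
\begin{lemma}
\label{RadialIndex}
Let $p$ satisfy \eqref{Exponent}, let $f$ solve \eqref{Profile} with $\mu\geq 0$ and put $V=\mu+pf^{p-1}$. Then $\kappa_{2}(V)<1<\kappa_{1}(V)$.
\end{lemma}
\begin{proof}
The weights $V_{\tau}=\Lambda_{\tau}F_{\tau}'(y_{\tau})\in C([0,1])$ depend continuously on $\tau\in\mathcal{T}$. For $\tau>0$, they agree with the weights $\mu+pf^{p-1}$ under \eqref{Correspondence}. At $\tau=0$, we have $V_{0}=\mu_{1}$ and so $\kappa_{2}(V_{0})<\kappa_{1}(V_{0})=1$. By Lemma \ref{NoCrossing} and continuity, $\kappa_{2}(V_{\tau})<1$ for all $\tau\in\mathcal{T}$. Moreover, $K(Vf)=f+(p-1)K(f^{p})>f$ on $[0,1)$, and pairing this with $V\phi_{1}$ gives $\kappa_{1}(V)>1$.
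\end{proof}

\section{Proof of the main results}
Uniqueness follows because the curve of solutions cannot turn.
\begin{proof}[Proof of Theorem \ref{THMunique}]
For $\tau\in\mathcal{T}$, let $f_{\tau}$ and $\mu(\tau)$ be given by \eqref{Correspondence}. By Lemma \ref{Curve}, every solution of \eqref{Profile} with $\mu\geq 0$ is of this form for exactly one $\tau>0$. Suppose that $\mu'(\tau)=0$ for some $\tau\in(0,1)$. Differentiating \eqref{Profile} gives
\begin{equation*}
\pd_{\tau}f_{\tau}=K(V_{\tau}\,\pd_{\tau}f_{\tau})\,,
\end{equation*}
and so $\pd_{\tau}f_{\tau}=0$ by Lemma \ref{RadialIndex}. Then both $\tau\Lambda_{\tau}=f_{\tau}(0)^{p-1}$ and $(1-\tau)\Lambda_{\tau}=\mu(\tau)$ have vanishing derivative at this point. This forces $\Lambda_{\tau}=0$, which is impossible. Thus $\mu$ is strictly monotone on $\mathcal{T}$. By \eqref{EigenvalueBound}, it decreases from $\mu(0)=\mu_{1}$. Therefore, \eqref{Profile} has exactly one solution if $\mu$ lies in the interval $\mu(\mathcal{T}\setminus\{0\})$, and none for any other $\mu\geq 0$. The substitution \eqref{Substitution} transfers this to \eqref{BN}.
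\end{proof}
The nonradial directions are handled by raising the dimension.
\begin{proof}[Proof of Theorem \ref{THMnondeg}]
Let $f$ be the profile of $u$ and let $V=\mu+pf^{p-1}$, so that the potential is $W:=\lambda+pu^{p-1}=4^{k}V(|\,.\,|^{2})$. By the Birman--Schwinger principle, we have to show that $W^{1/2}GW^{1/2}$ has exactly one eigenvalue in $[1,\infty)$, counted with multiplicity, and that this eigenvalue is not $1$. By Lemma \ref{Green} and the decomposition into spherical harmonics, this operator is unitarily equivalent to an orthogonal sum of copies of
\begin{equation*}
V^{1/2}K_{\nu+\ell}V^{1/2}\quad\text{on }L^{2}((0,1),s^{\nu+\ell}\dd s)\,,\qquad\ell\geq 0\,,
\end{equation*}
in which $\ell=0$ occurs once. That summand is covered by Lemma \ref{RadialIndex}.
\par\medskip
Let $\ell\geq 1$ and put $\chi=-f'$. From \eqref{Shift} and \eqref{TwoSided}, we get
\begin{equation*}
\chi=K_{\nu+1}(V\chi)+w\,\omega\,,\qquad\chi\simeq\omega\,,
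\end{equation*}
where $w=\ip{\omega}{\mu f+f^{p}}>0$. On nonnegative functions, $J_{\gamma}$ and hence $K_{\gamma}$ are nonincreasing in $\gamma$. So there is $\varepsilon\in(0,1)$ such that
\begin{equation*}
K_{\nu+\ell}(V\chi)\leq K_{\nu+1}(V\chi)\leq(1-\varepsilon)\chi\,.
\end{equation*}
The kernel of $V^{1/2}K_{\nu+\ell}V^{1/2}$ is symmetric and nonnegative. Schur's test with the function $V^{1/2}\chi$ bounds its norm by $1-\varepsilon$.
\end{proof}
For the application, it only remains to see that minimizers do not change sign. The argument is standard, compare \cite{FGW}.
\begin{proof}[Proof of Theorem \ref{THMextremal}]
Write $\|\,.\,\|$ for the norm of $L^{p+1}(\BB^{d})$. After multiplication by a constant, a minimizer $v$ is a weak solution of
\begin{equation*}
(-\Delta)^{k}v-\lambda v=|v|^{p-1}v\,,
\end{equation*}
and $S_{\lambda,p}=\|v\|^{p-1}$. Under \eqref{Exponent}, weak solutions in $H^{k}_{0}(\BB^{d})$ belong to $C^{2k}(\overline{\BB^{d}})$, see \cite{Luckhaus} and \cite[Chapter 7]{GGS}. The inverse $G_{\lambda}=\sum_{j\geq 0}\lambda^{j}G^{j+1}$ of $(-\Delta)^{k}-\lambda$ has a strictly positive kernel. If $v$ changed sign, then $\widetilde{v}=G_{\lambda}(|v|^{p})$ would satisfy $\widetilde{v}>|v|$ in $\BB^{d}$. H\"older's inequality would give
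\begin{equation*}
\frac{Q_{\lambda}(\widetilde{v})}{\|\widetilde{v}\|^{2}}=\frac{1}{\|\widetilde{v}\|^{2}}\int_{\BB^{d}}|v|^{p}\,\widetilde{v}\dd x\leq\frac{\|v\|^{p}}{\|\widetilde{v}\|}<S_{\lambda,p}\,,
\end{equation*}
which is absurd. So we may assume $v\geq 0$, and then $v=G_{\lambda}(v^{p})>0$ in $\BB^{d}$. Thus $v$ solves \eqref{BN}, and Theorem \ref{THMunique} identifies it. Conversely, nonzero multiples of a minimizer are minimizers.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AdimurthiYadava}
Adimurthi and S. L. Yadava, \emph{An elementary proof of the uniqueness of positive radial solutions of a quasilinear Dirichlet problem}, Arch. Rational Mech. Anal. \textbf{127} (1994), 219--229.

\bibitem{BGW}
E. Berchio, F. Gazzola and T. Weth, \emph{Radial symmetry of positive solutions to nonlinear polyharmonic Dirichlet problems}, J. Reine Angew. Math. \textbf{620} (2008), 165--183.

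\bibitem{Boggio}
T. Boggio, \emph{Sulle funzioni di Green d'ordine $m$}, Rend. Circ. Mat. Palermo \textbf{20} (1905), 97--135.

\bibitem{BrezisNirenberg}
H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. \textbf{36} (1983), 437--477.

\bibitem{BuddNorbury}
C. Budd and J. Norbury, \emph{Semilinear elliptic equations and supercritical growth}, J. Differential Equations \textbf{68} (1987), 169--197.

\bibitem{CarlettiPremoselli}
L. Carletti and B. Premoselli, \emph{A priori bounds for energy-bounded solutions of critical polyharmonic equations}, arXiv:2605.29690.

\bibitem{Dalmasso95}
R. Dalmasso, \emph{Uniqueness theorems for some fourth-order elliptic equations}, Proc. Amer. Math. Soc. \textbf{123} (1995), 1177--1183.

\bibitem{Dalmasso99}
R. Dalmasso, \emph{Existence and uniqueness results for polyharmonic equations}, Nonlinear Anal. \textbf{36} (1999), 131--137.

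\bibitem{DolbeaultFlores}
J. Dolbeault and I. Flores, \emph{Geometry of phase space and solutions of semilinear elliptic equations in a ball}, Trans. Amer. Math. Soc. \textbf{359} (2007), 4073--4087.

\bibitem{EFJ}
D. E. Edmunds, D. Fortunato and E. Jannelli, \emph{Critical exponents, critical dimensions and the biharmonic operator}, Arch. Rational Mech. Anal. \textbf{112} (1990), 269--289.

\bibitem{Elias}
U. Elias, \emph{Oscillation theory of two-term differential equations}, Kluwer, Dordrecht, 1997.

\bibitem{FGW}
A. Ferrero, F. Gazzola and T. Weth, \emph{Positivity, symmetry and uniqueness for minimizers of second-order Sobolev inequalities}, Ann. Mat. Pura Appl. \textbf{186} (2007), 565--578.

\bibitem{FrankLenzmann}
R. L. Frank and E. Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\RR$}, Acta Math. \textbf{210} (2013), 261--318.

\bibitem{GGS}
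F. Gazzola, H.-Ch. Grunau and G. Sweers, \emph{Polyharmonic boundary value problems}, Lecture Notes in Mathematics, vol. 1991, Springer, Berlin, 2010.

\bibitem{Grunau95}
H.-Ch. Grunau, \emph{Positive solutions to semilinear polyharmonic Dirichlet problems involving critical Sobolev exponents}, Calc. Var. Partial Differential Equations \textbf{3} (1995), 243--252.

\bibitem{Grunau96}
H.-Ch. Grunau, \emph{On a conjecture of P. Pucci and J. Serrin}, Analysis \textbf{16} (1996), 399--403.

\bibitem{Karlin}
S. Karlin, \emph{Total positivity. Vol. I}, Stanford University Press, Stanford, 1968.

\bibitem{Koenig}
T. K\"onig, \emph{Classification and non-degeneracy of Delaunay-type solutions to the polyharmonic Yamabe equation}, arXiv:2612.02331.

\bibitem{KwongLi}
M. K. Kwong and Y. Li, \emph{Uniqueness of radial solutions of semilinear elliptic equations}, Trans. Amer. Math. Soc. \textbf{333} (1992), 339--363.

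\bibitem{Luckhaus}
S. Luckhaus, \emph{Existence and regularity of weak solutions to the Dirichlet problem for semilinear elliptic systems of higher order}, J. Reine Angew. Math. \textbf{306} (1979), 192--207.

\bibitem{Ostermann}
M. Ostermann, \emph{A characterization of the subspace of radially symmetric functions in Sobolev spaces}, arXiv preprint, September 2022.

\bibitem{PucciSerrin}
P. Pucci and J. Serrin, \emph{Critical exponents and critical dimensions for polyharmonic operators}, J. Math. Pures Appl. \textbf{69} (1990), 55--83.

\bibitem{Robert}
F. Robert, \emph{Critical dimensions for polyharmonic operators: The Pucci--Serrin conjecture for solutions of bounded energy}, arXiv:2407.14893.

\bibitem{Srikanth}
P. N. Srikanth, \emph{Uniqueness of solutions of nonlinear Dirichlet problems}, Differential Integral Equations \textbf{6} (1993), 663--670.

\bibitem{Zhang}
L. Zhang, \emph{Uniqueness of positive solutions of $\Delta u+u+u^{p}=0$ in a ball}, Comm. Partial Differential Equations \textbf{17} (1992), 1141--1164.

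\end{thebibliography}

\end{document}
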